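\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\title{\textbf{Regular magnetic black holes with linearly stable cores and exteriors in scalar-tensor gravity coupled to nonlinear electrodynamics}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct asymptotically flat regular black holes with scalar hair and an anti-de Sitter (AdS) center in scalar-tensor gravity coupled to linear or nonlinear electrodynamics (NED), and prove their linear stability. The proof covers the coupled metric, scalar and electromagnetic perturbations of both parities and all multipoles. It applies to every static region, including the core inside the Cauchy horizon, and no ghost or Laplacian instability occurs at any positive radius. The number and multiplicities of the horizons can be prescribed, so extremal and inner-extremal black holes are included. The exterior can also be taken arbitrarily close to any charged subextremal Reissner--Nordstr\"om exterior. The analysis rests on an explicit reduced action for polar perturbations, valid for any scalar potential and any Lagrangian $\mathcal L(F,\phi)$. This action also reveals an instability that the propagation speeds do not detect. Even if all speeds are luminal, a smooth charged center has octupole perturbations with unbounded growth rates when $(\rho+p_\perp)/(\rho+p_r)$ tends there to a value above $3577/3408$.
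\end{abstract}

\section{Introduction}

The singularity theorems \cite{penrose} leave room for black holes whose curvature is bounded everywhere, as Bardeen's model first illustrated \cite{bardeen}. Such metrics solve the Einstein equations with a NED source \cite{abg}. If the Lagrangian $\mathcal L(F)$ has a Maxwell limit, the source must be magnetic \cite{bronnikov}.

Stability has proved much harder to obtain than regularity. Sufficient conditions are known for the exterior \cite{moreno,nomura}, but De Felice and Tsujikawa showed that a regular center in pure NED has an angular Laplacian instability \cite{dt1}. Similar obstructions hold for dyons \cite{capuano} and for curvature-dependent couplings \cite{zhou}. A scalar-dependent gauge coupling can regularize the field of a point charge \cite{herdeiro,lilu}. However, a study of three classes of scalar--NED theories found regular objects without Laplacian instabilities only in the absence of horizons \cite{dt2}.

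The work closest to ours is that of Ibadov and Shukurullokhon. They proposed regular magnetic black holes with scalar hair and an AdS core, and examined their axial stability outside the horizon \cite{is1}. They later obtained exact solutions of this type by reconstructing the potential and the coupling \cite{is2}. Those solutions are axially stable according to a numerical check of the potential matrix, but they have a growing monopole mode outside the horizon and a Laplacian instability near the center.

A complete analysis must also consider the static region inside the Cauchy horizon. In the Reissner--Nordstr\"om (RN) solution this region has exponentially growing modes \cite{dotti}. In addition, an inner horizon with nonzero surface gravity causes mass inflation, which has motivated inner-extremal metrics with a triple zero of $g^{rr}$ \cite{carballo}. Their realizations in pure NED retain the angular instability \cite{twoscale}.

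We show that the instabilities found in \cite{dt1,is2} can be removed together, with a stable core.

\medskip
\noindent\textbf{Main result.} \emph{Let $\mathcal L_0(F)=-F/4+O(F^2)$ be analytic at $F=0$. Prescribe a finite sequence of horizon multiplicities with even sum. There exist a scale $\beta$ and smooth functions $V(\phi)$, $f(\phi)$ such that the theory \eqref{action}, \eqref{model} has a static, spherically symmetric magnetic solution with the following properties.}
\begin{enumerate}
\item \emph{The metric is smooth and asymptotically flat, and has the prescribed horizons and an AdS center. The scalar charge is nonzero.}
\item \emph{There is no ghost or Laplacian instability at any $r>0$.}
\item \emph{Every static region is linearly stable, in the sense of Section~\ref{sec:criteria}, for both parities and all multipoles.}
\end{enumerate}
\emph{For a simple event horizon and one inner horizon of odd multiplicity, the exterior can be chosen arbitrarily close to that of any RN black hole with $0<Q<M$.}
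\medskip

To our knowledge, these are the first regular black holes in this class of theories with properties 2 and 3. The treatment is entirely analytical.

\section{The setup: Action and field equations}

We work in the Einstein frame, with signature $(-,+,+,+)$ and $8\pi G=1$:
\begin{equation}\label{action}
S=\int d^4x\sqrt{-g}\left[\frac R2-\frac12(\partial\phi)^2-V(\phi)+\mathcal L(F,\phi)\right],\qquad F=F_{\mu\nu}F^{\mu\nu}.
\end{equation}
Regularity and stability carry over to any Jordan frame with a smooth conformal factor bounded above and away from zero. For a magnetic field of strength $B$ we have $F=2B^2$, and we define
\begin{equation}
U(\phi,B)=V(\phi)-\mathcal L(2B^2,\phi),\qquad Z=\frac{U_B}{B}=-4\mathcal L_F,\qquad c^2=\frac{BU_{BB}}{U_B}.
\end{equation}

The background is
\begin{equation}
ds^2=-\sigma^2A\,dt^2+\frac{dr^2}{A}+r^2d\Omega^2,\qquad \phi=\phi(r),\qquad B=\frac q{r^2}.
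\end{equation}
A prime denotes $d/dr$, and $D=r\,d/dr$. We use the dimensionless functions
\begin{equation}\label{defs}
\begin{gathered}
n=\tfrac12(D\phi)^2,\qquad b=\frac{Dn}{2n},\qquad m=2r^2BU_B,\qquad J=\tfrac12Dm+c^2m,\\
w=2(1-n)A-DA,\qquad d=2-w.
\end{gathered}
\end{equation}
In a static region ($A>0$) the density and pressures satisfy $\rho+p_r=2nA/r^2$ and $\rho+p_\perp=m/(2r^2)$. The Einstein and scalar equations are
\begin{gather}
D\sigma=n\sigma,\qquad r^2U=1-(1+n)A-DA,\qquad (\sigma rw)'=\sigma(2-m),\label{einstein}\\
r^2U_\phi=P\,D\phi,\qquad P=(1+n+b)A+DA.\label{scalar}
\end{gather}
The Maxwell equations hold identically. Two consequences are
\begin{equation}\label{quad}
(\sigma rd)'=\sigma(m+2n),\qquad \left(\frac{\sigma^2A}{r^2}\right)'=-\frac{\sigma^2w}{r^3}.
\end{equation}
In particular, if the center is regular and $n,m>0$, then $d>0$ for all $r>0$.

\section{Spherically symmetric background solutions}

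\subsection{Specification of the model}\label{sec:model}

We take
\begin{equation}\label{model}
\mathcal L(F,\phi)=\mathcal L_\beta\big(f(\phi)F\big),\qquad \mathcal L_\beta(\psi)=\beta^2\mathcal L_0(\psi/\beta^2).
\end{equation}
For $\mathcal L_0=-F/4$ this is the multiplicative coupling $-f(\phi)F/4$, and $\beta$ drops out. The Born--Infeld and Kruglov Lagrangians are also allowed.

As in \cite{is2}, we reconstruct the theory from the metric. Let $\sigma>0$ and $A$ be smooth, and define $n$, $w$, $m$ and $U(r)$ by \eqref{defs} and \eqref{einstein}. Suppose that $n,m>0$ and that $m/r^2$ is bounded. For large $\beta$, the equation $-2\psi\mathcal L_\beta'(\psi)=m/(2r^2)$ has a unique small positive solution $\psi(r)$. Set
\begin{equation}\label{reconstruct}
D\phi=\sqrt{2n},\qquad f=\frac{r^4\psi}{2q^2},\qquad V=U+\mathcal L_\beta(\psi).
\end{equation}
Since $\phi$ is strictly increasing, $f$ and $V$ are smooth functions of $\phi$. The Einstein equations hold by construction, and the Bianchi identity gives \eqref{scalar}. Moreover,
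\begin{equation}\label{cspeed}
f>0,\qquad Z>0,\qquad c^2=1+O\!\left(\frac{m}{\beta^2r^2}\right).
\end{equation}
In the Maxwell case, $\psi=m/r^2$ and $c^2=1$ exactly.

\subsection{Construction of the metric}\label{sec:construction}

We first build a horizonless solution and then insert the horizons. Let $0<\varepsilon\le1/75$, $0<\delta<1/6$ and $\bar r=e^{3/\delta}$. Choose a smooth non-increasing function $b(r)$ with
\begin{equation}
b=2\quad(r\le\tfrac12),\qquad b=0\quad(1\le r\le\bar r),\qquad b=-\frac r{r+\bar r}\quad(r\ge2\bar r).
\end{equation}
Put
\begin{equation}\label{seed}
n=\varepsilon\exp\left(2\int_1^r\frac{b\,dr}{r}\right)\le\varepsilon,\qquad m=3n,\qquad \sigma=\exp\left(-\int_r^\infty\frac{n\,dr}r\right).
\end{equation}
Integrating \eqref{quad} gives
\begin{equation}\label{seedA}
d=\frac5{\sigma r}\int_0^r\sigma n\,dr,\qquad A_0=\frac{r^2}{\sigma^2}\int_r^\infty\frac{\sigma^2(2-d)}{r^3}\,dr.
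\end{equation}
Since $1\le\sigma(r_2)/\sigma(r_1)\le(r_2/r_1)^\varepsilon$ for $r_1\le r_2$, we have, uniformly in $\delta$,
\begin{equation}\label{bounds}
0<d\le5\varepsilon,\qquad 1-\tfrac52\varepsilon\le A_0\le\frac1{1-\varepsilon}.
\end{equation}

Now take a smooth function $\Phi\le1$ that equals $1$ outside the interval $(1,2)$ and has zeros of the prescribed multiplicities. The black hole metric has the same $\sigma$ and
\begin{equation}
A=\Phi(\delta\ln r)\,A_0(r).
\end{equation}
Its horizons are the zeros of $\Phi$, and it extends smoothly across them in ingoing Eddington--Finkelstein coordinates. The functions $A$, $w$ and $m$ change only in the \emph{horizon zone} $e^{1/\delta}\le r\le e^{2/\delta}$.

For $1\le r\le\bar r$ we have $n=\varepsilon$, so that
\begin{equation}
w=(2-2\varepsilon-D)A,\qquad m=2-(D+1+\varepsilon)w.
\end{equation}
Because $A_0$ corresponds to $m=3\varepsilon$, on this interval
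\begin{equation}
A_0=\frac{2-3\varepsilon}{2(1-\varepsilon^2)}+C_1r^{-1-\varepsilon}+C_2\left(\frac r{\bar r}\right)^{2-2\varepsilon}.
\end{equation}
The constants $C_1$, $C_2$ are bounded as $\delta\to0$, by \eqref{bounds} at $r=1$ and $r=\bar r$. In the horizon zone the last two terms and their $D$-derivatives are $O(e^{-1/\delta})$. Hence, for fixed $\varepsilon$ and $\Phi$,
\begin{equation}\label{slow}
w=\frac{2-3\varepsilon}{1+\varepsilon}\,\Phi+O(\delta),\qquad m=2-(2-3\varepsilon)\Phi+O(\delta),\qquad Dm=O(\delta).
\end{equation}
Thus $m\ge3\varepsilon-O(\delta)>0$ there for small $\delta$, and Section~\ref{sec:model} applies.

\subsection{Proof of regularity at the center ($r\to0$)}

For $r\le1/2$ we have $n=n_0r^4$. The functions $\sigma$ and $d$ are analytic in $r^2$, with $\sigma=\sigma_c+O(r^4)$ and $d=O(r^4)$. Equation \eqref{seedA} can be written as
\begin{equation}
\sigma^2A_0=\sigma_c^2+r^2\int_r^\infty\frac{2(\sigma^2-\sigma_c^2)-\sigma^2d}{r^3}\,dr.
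\end{equation}
It follows that $A=1-\rho_cr^2/3+O(r^4)$ is analytic in $r^2$, so the metric is smooth at the center.

To find the sign of the central density $\rho_c$, integrate the first term by parts. In the second, insert \eqref{seedA} and exchange the order of integration. This gives
\begin{equation}
-\frac{\sigma_c^2\rho_c}{3}\ge\left(2-\frac5{3-\varepsilon}\right)\int_0^\infty\frac{\sigma^2n}{r^3}\,dr>0.
\end{equation}
The center is therefore of AdS type, with $R=4\rho_c<0$. Since $\phi-\phi_c\propto r^2$, both $V$ and $f$ are analytic in $\phi$ at $\phi_c$, and $f\sim(\phi-\phi_c)^3$.

\subsection{Asymptotic behavior at spatial infinity ($r\to\infty$)}\label{sec:infinity}

For $r\ge2\bar r$ we have $n=C/(r+\bar r)^2$, and all the functions are analytic in $1/r$. In particular,
\begin{equation}
\sigma^2A=1-\frac{2M}r+O(r^{-2}),\qquad M=\frac56\int_0^\infty\sigma n\,dr,\qquad \phi=\phi_\infty-\frac{\sqrt{2C}}r+O(r^{-2}).
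\end{equation}
Also $V(\phi_\infty)=0$, and $f(\phi_\infty)=1$ for $q^2=3C/2$. This proves property 1.

In these solutions the hair carries most of the mass. To obtain an exterior close to RN, fix $0<Q<M$ and define instead
\begin{equation}\label{exterior}
n=\frac{Q_s^2}{2r^2},\qquad m=\frac{4Q^2(r-r_0)}{r^3},\qquad \sigma rd=6M-\int_r^\infty\sigma(m+2n)\,dr.
\end{equation}
Here $q^2=2Q^2$, and $\sigma$ and $A$ are given by the integrals in \eqref{seed} and \eqref{seedA}. As $r_0,Q_s\to0$, this metric tends to RN with all derivatives on $r\ge M/2$. For small positive $r_0$ and $Q_s$ it thus has a simple outermost horizon $r_+>2r_0$.

We attach this exterior to a solution of Section~\ref{sec:construction} whose innermost horizon $r_-$ has odd multiplicity. Rescale that solution so that $r_-<r_+$. Join the two functions $n$ smoothly and positively in the middle third of $(r_-,r_+)$, and define $\sigma$ by \eqref{seed}. In the core, this only rescales $t$. With $\Gamma=\sigma^2A/r^2$ and $d\chi=\sigma\,dr/r^4$, Eqs.~\eqref{einstein} and \eqref{quad} give
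\begin{equation}
m=2+r^{-4}\,\Gamma_{\chi\chi}.
\end{equation}

Choose $r_1$ just above $r_-$ and then $r_2$ just below $r_+$, so that $\Gamma(r_1)<\Gamma(r_2)<0$. If they are close enough to the horizons, the chord joining these two values has a slope strictly between $\Gamma_\chi(r_1)<0$ and $\Gamma_\chi(r_2)>0$. Use this chord as $\Gamma$ between $r_1$ and $r_2$. Both corners are convex, so they can be rounded off while keeping $\Gamma<0$ and $\Gamma_{\chi\chi}>-2r^4$. The resulting metric is smooth and has $n,m>0$. Its only static regions are the original core and the exterior \eqref{exterior}.

\section{Linear perturbations and stability analysis}

In this section $V$ and $\mathcal L(F,\phi)$ are arbitrary, apart from the conditions $n,m,d>0$. Master equations for Einstein--Maxwell--scalar theory were derived in \cite{jansen}, and the high-frequency limit of the present theory in \cite{dt2}. We need a form in which positivity can be proved, and obtain it from the energy method \cite{moncrief,wald}.

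In a static region write the spatial metric as $dr^2/u^2+\gamma_{AB}dx^Adx^B$. Let $H$, $\Sigma_{AB}$, $\mathcal K$ and $d\mu$ be the mean curvature, shear, Gauss curvature and area element of the surfaces $r=\text{const}$. The identity behind Geroch's monotonicity formula \cite{geroch} is
\begin{equation}\label{geroch}
\tfrac12R^{(3)}=\mathcal K-uH'-\tfrac34H^2-\tfrac12|\Sigma|^2-u\Delta_\gamma(1/u).
\end{equation}
Write the lapse as $N=\sigma u(1+N_1)$, with $\sigma(r)$ unperturbed. Then $N_1$ imposes the linearized Hamiltonian constraint, and the rest of the quadratic action is $\int dt\,(T-W)$. Here
\begin{equation}\label{kinetic}
T=\frac12\int N\sqrt h\,d^3x\left[K_{ij}K^{ij}-K^2+(\partial_\perp\phi)^2+Z|\mathbf E|^2\right],
\end{equation}
where $K_{ij}$ is the extrinsic curvature of the time slice and $\mathbf E$ is the electric field. The potential energy $W$ is minus the second-order part of
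\begin{equation}\label{static}
I=\int\sigma\,dr\oint d\mu\left[\mathcal K-uH'-\tfrac34H^2-\tfrac12|\Sigma|^2-|\nabla\ln u|^2-\tfrac12u^2\phi'^2-\tfrac12|\nabla\phi|^2-U\right],
\end{equation}
where $\nabla$ acts along the surfaces. The background is a critical point of $I$, so second-order redefinitions of the fields do not affect $W$.

Splitting the magnetic field into normal and tangential parts gives $U=U(\phi,B_n)+\frac12Z|\mathbf B_T|^2$ to this order. We expand in normalized harmonics $Y_{lm}$, which are suppressed below, and set $L=l(l+1)$.

\subsection{Odd-parity (axial) perturbations}

This sector contains the odd-parity metric perturbation and the even-parity perturbation of the vector potential. At first order they leave $u$, $d\mu$, $H$, $\phi$ and $B_n$ unchanged, and they have $K=0$. Also $\oint\mathcal K\,d\mu=4\pi$. Therefore
\begin{equation}\label{axial}
T=\frac12\int N\sqrt h\,d^3x\left[K_{ij}K^{ij}+Z|\mathbf E|^2\right],\qquad
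W=\frac12\int\sigma\,dr\oint d\mu\left[|\Sigma|^2+Z|\mathbf B_T|^2\right].
\end{equation}
The shift and the electric potential have no time derivatives, so the conserved energy is $T+W$. It is a sum of squares whenever $Z>0$. A growing mode of finite energy must have zero energy, and is then pure gauge. Thus the axial sector is stable in every static region, for every potential and coupling.

\subsection{Even-parity (polar) perturbations and coupled dynamics}

For $l\ge1$ we parametrize the perturbations by
\begin{equation}
\begin{gathered}
d\mu=r^2e^{2k}d\Omega,\qquad \delta\gamma_{AB}=r^2(2k\,\Omega_{AB}+G\,Y_{AB}),\qquad \delta u=-\alpha u,\\
\delta\phi=y\,D\phi,\qquad B_n=Be^{-2k}(1+2k-2z),\qquad x=k+\tfrac14LG,\qquad s=Dk.
\end{gathered}
\end{equation}
Here $Y_{AB}$ is the traceless Hessian of the harmonic, with squared norm $L(L-2)/2$. The form of $B_n$ keeps the total flux fixed. We have $H=2u(1+s)/r$ and $r^2\delta\mathcal K=(L-2)x$. The quantities $x,y,z,s,\alpha$ are invariant under angular diffeomorphisms. Only they will appear in the result, so the choice $h_{rA}=0$ loses no equation.

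A radial displacement $\delta r=r\xi$ shifts each of $x,y,z$ by $\xi$. It shifts $\alpha$ by $\xi+D\xi-\xi DA/(2A)$ and $s$ by $D\xi+L\xi/(2A)$. Hence $\zeta=s-\alpha+ny$ shifts by $\Lambda\xi/(2A)$, where
\begin{equation}
\Lambda=L-w=L-2+d>0.
\end{equation}
We fix this gauge freedom algebraically by $\zeta=0$. Then
\begin{equation}
\alpha=s+ny,\qquad \mathcal A\equiv\tfrac14r^2H^2=A(1-2ny).
\end{equation}

\textbf{Potential energy.} The shear is $\Sigma_{AB}=\frac12r^2\sqrt A\,G'Y_{AB}$, and flux conservation gives $|\mathbf B_T|^2=4B^2A(Dz-s)^2/L$ after angular integration. To second order, \eqref{static} becomes
\begin{align}
I={}&\int\sigma\,dr\oint d\Omega\left[1-e^{2k}+e^{2k}\mathcal C\right]\nonumber\\
&-\int\sigma\,dr\left\{L\alpha^2+Lny^2+\frac AL\left[(L-2)(Dx-s)^2+m(Dz-s)^2\right]\right\},\label{Iexp}\\
\mathcal C={}&1-\frac{D\mathcal A-2\mathcal A}{1+s}-3\mathcal A-\frac{\mathcal A\,[D(\phi+\delta\phi)]^2}{2(1+s)^2}-r^2U(\phi+\delta\phi,B_n).\nonumber
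\end{align}
To expand $\mathcal C$ we use $D\delta\phi=(Dy+by)D\phi$ and $B_n=B(1-2z+4kz-2k^2)$. Differentiating $r^2U_\phi=PD\phi$ and $m=2qU_B$ gives $J=-\frac12r^2U_{\phi B}D\phi\,DB$. With $\delta B=z\,DB$, it also gives
\begin{equation}
\tfrac12r^2\left(U_{\phi\phi}\delta\phi^2+2U_{\phi B}\delta\phi\,\delta B+U_{BB}\delta B^2\right)=n[DP+(b-2)P]y^2-\tfrac12(Dm)z^2+J(y-z)^2.
\end{equation}
The zeroth order of $\mathcal C$ vanishes by \eqref{einstein}. The next two orders are
\begin{align}
\mathcal C_1&=mz-ws,\\
\mathcal C_2&=-nA(Dy-s)^2+ws^2+2nwsy-m(2kz-k^2)+\tfrac12(Dm)z^2-J(y-z)^2-\mathcal Y,\\
\mathcal Y&=nA(2by\,Dy+b^2y^2)-4n^2Ay(Dy+by)+n[DP+(b-2)P]y^2.
\end{align}
Now substitute $DA=2(1-n)A-w$, $Dw=2-m-(1+n)w$ and $P=(3-n+b)A-w$. This yields the two identities
\begin{gather}
\mathcal Y=\sigma^{-1}\left[\sigma rnA(b-2n)y^2\right]'+n(m-2-bw)y^2,\\
-2k^2+2k\,\mathcal C_1-m(2kz-k^2)=-\sigma^{-1}(\sigma rwk^2)'.
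\end{gather}
The second identity removes every undifferentiated $k$ from \eqref{Iexp}.

By \eqref{geroch}, the Hamiltonian constraint is $(L-2)x+L\alpha+\mathcal C_1=0$. Introduce
\begin{equation}
(X_1,X_2,X_3)=(x,y,z),\qquad (m_1,m_2,m_3)=(L-2,\,Ln,\,m).
\end{equation}
The constraint is then solved algebraically:
\begin{equation}\label{constraint}
s=-\frac1\Lambda\sum_im_iX_i.
\end{equation}
Collecting terms, and using $ws^2+2nwsy=w\alpha^2-wn^2y^2$, we obtain
\begin{align}
W&=\int\sigma\,dr\left\{\frac AL\sum_im_i(DX_i-s)^2+\Lambda\alpha^2+\mathcal Q\right\},\label{W}\\
\mathcal Q&=n\left[L-2+m+(n-b)w\right]y^2-\tfrac12(Dm)z^2+J(y-z)^2.\label{Q}
\end{align}

\textbf{Kinetic energy.} Let the radial shift be $rv$ and the angular shift $\tau\nabla^AY$. A change of time slicing shifts $\tau$ algebraically, and we use it to set $\tau=-2\dot k/L$. Then
\begin{equation}
NK^r{}_r=\dot\alpha-v-Dv+\frac{v\,DA}{2A},\qquad NK^A{}_A=-2v,\qquad N\partial_\perp\phi=(\dot y-v)D\phi.
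\end{equation}
The traceless angular part of $NK_{ij}$ is $2\dot x\,r^2Y_{AB}/L$. Its mixed orthonormal components are $(A\dot s-Lv/2)/(L\sqrt A)$ times the gradient of $Y$ on the unit sphere. Finally, $\frac12N^2Z|\mathbf E|^2=m\dot z^2/L$ after angular integration. Equation \eqref{kinetic} becomes
\begin{equation}
T=\int\frac{r^2dr}{\sigma A}\left\{2vNK^r{}_r-v^2+n(\dot y-v)^2+\frac{(L-2)\dot x^2+m\dot z^2}L+\frac{(A\dot s-Lv/2)^2}{LA}\right\}.
\end{equation}
In the first three terms, the part quadratic in $v$ integrates to a boundary term, that of $-[r^3v^2/(\sigma A)]'$. Their part linear in $v$ is $2v\dot s$, which turns the last term into $(A\dot s+Lv/2)^2/(LA)$. Variation with respect to $v$ sets this square to zero, leaving
\begin{equation}\label{T}
T=\frac1L\int\frac{r^2dr}{\sigma A}\sum_im_i\dot X_i^2.
\end{equation}
For $l=1$ the weight $m_1$ vanishes and $x$ drops out. In vacuum, $rx$ is proportional to the Zerilli--Moncrief function.

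\textbf{Monopole.} For $l=0$ we use the gauge $k=0$, and flux conservation gives $z=0$. The constraint reads $(\sigma rA\zeta)'=0$. Its integration constant is a static change of the mass, which we discard, so again $\zeta=0$. The same expansion gives
\begin{equation}\label{W0}
T=\int\frac{r^2n\,\dot y^2}{\sigma A}\,dr,\qquad W=\int\sigma\,dr\left[nA(Dy)^2+\mathcal Q_0\,y^2\right],\qquad \mathcal Q_0=n(m-2-bw)+J.
\end{equation}
This is equivalent to the monopole equation of \cite{biss,is2}.

\subsection{Stability criteria}\label{sec:criteria}

\begin{enumerate}
\item \textbf{Absence of ghosts.} For a canonical scalar, the condition is $Z>0$.
\item \textbf{Absence of Laplacian instabilities.} On a magnetic background all squared propagation speeds equal $1$, except for one angular photon speed, whose square is $c^2$. The condition is $c^2>0$.
\item \textbf{Absence of dynamical instabilities.} We call a static region \emph{linearly stable} if $T\ge0$ and $W\ge0$ for all smooth, compactly supported perturbations obeying the constraints, in both sectors and for every $l$.
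\end{enumerate}

The first two conditions are those of \cite[Sec.~III\,C]{dt2}, where they are shown to apply for either sign of $A$. Equation \eqref{cspeed} therefore proves property 2 for large $\beta$.

The third condition implies that the polar evolution operator defined by \eqref{W}, \eqref{T} and \eqref{W0} has a non-negative self-adjoint (Friedrichs) extension. Horizons and spatial infinity lie at infinite tortoise distance, and at the center this extension imposes the finite-energy boundary condition. Hence $\omega^2\ge0$, and no mode grows exponentially. By \eqref{axial}, \eqref{T} and \eqref{W0}, it remains only to show that $W\ge0$ in the polar sector.

\section{Analytical results}

\subsection{An instability of the center with real propagation speeds}

We first show that the third criterion restricts the center even when the first two hold. Consider any smooth center with $n\simeq n_0r^4$, $n_0>0$ and $c^2\to1$, and suppose that
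\begin{equation}
\eta=\lim_{r\to0}\frac mn=4\lim_{r\to0}\frac{\rho+p_\perp}{\rho+p_r}
\end{equation}
is finite and positive. Take $l\ge2$ and $x=0$, so that $s=O(r^4)(|y|+|z|)$. For perturbations supported near the center, the leading part of \eqref{W} is
\begin{equation}
W\simeq\sigma_cn_0\int r^4dr\left[(Dy)^2+\frac\eta L(Dz)^2+(L-6)y^2-2\eta z^2+3\eta(y-z)^2\right].
\end{equation}

Hardy's inequality states that $\int r^4(Dy)^2dr\ge\frac{25}4\int r^4y^2dr$. Equality is approached by $r^{-5/2}$ times a cutoff that varies slowly in $\ln r$. Choosing $y$ and $z$ proportional to this profile reduces $W$ to the matrix
\begin{equation}
\begin{pmatrix}L+\frac14+3\eta&-3\eta\\-3\eta&\eta\left(1+\frac{25}{4L}\right)\end{pmatrix}.
\end{equation}
Its determinant is negative precisely when
\begin{equation}\label{threshold}
\eta>\eta_l=4+\frac{(4L-35)^2}{12(8L-25)}.
\end{equation}
Fix a test function with negative leading energy and contract it by a factor $a\to0$. Then $W\sim-a^5$, while the norm defined by \eqref{T} scales as $a^7$. The spectrum of $\omega^2$ is therefore unbounded below, whatever boundary condition is imposed at $r=0$.

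The threshold is sharp for each $l\ge2$. For any $\theta>0$ we have $(DX_i-s)^2\ge(1-\theta)(DX_i)^2-s^2/\theta$, and $s^2\le2\alpha^2+2n^2y^2$. Since $n\to0$, the resulting terms in $\alpha^2$ are absorbed by $\Lambda\alpha^2$. Thus for $\eta<\eta_l$, Hardy's inequality gives $W\ge0$ in a sufficiently small ball.

The smallest threshold is $\eta_3=3577/852$. For example, taking $m=5n$ in \eqref{seed} gives a ghost-free Einstein--Maxwell--scalar solution with luminal speeds and an unstable center. Our solutions have $\eta=3$.

\subsection{Positivity in the inner zone}\label{sec:inner}

We now prove property 3, first for $c^2=1$. We establish the stronger bound
\begin{equation}\label{margin}
W\ge\mu\int\frac{\sigma m}{1+r}\,(y-z)^2\,dr,
\end{equation}
with $\mu>0$ independent of $l$, and with $z=0$ for $l=0$. After one total derivative has been added, the estimates are pointwise. They therefore apply to all static regions at once.

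Consider first $r\le\bar r$, outside the horizon zone. Here $0\le b\le2$, $m=3n$, $\frac12Dm=3nb$, $J=3n(1+b)$ and $0<w<2$.

\textbf{Monopole.} Equation \eqref{W0} gives $\mathcal Q_0\ge n(-2-2b)+3n(1+b)=n(1+b)$.

\textbf{Dipole.} For $L=2$ we have $\Lambda=d$, and \eqref{constraint} gives $\alpha=-n(3z+wy)/d$. Since $b$ is non-increasing, $n(r')\le n(r)(r'/r)^{2b(r)}$ for $r'\le r$. Equation \eqref{seedA} then implies $d\le5n/(1+2b)$, so
\begin{equation}
\frac{\Lambda\alpha^2+\mathcal Q}n\ge\frac{1+2b}5(3z+wy)^2-b(wy^2+3z^2)+3(1+b)(y-z)^2.
\end{equation}
Furthermore,
\begin{equation}
wy^2+3z^2=\frac{(3z+wy)^2+3w(y-z)^2}{3+w}\le\tfrac13(3z+wy)^2+3(y-z)^2.
\end{equation}
As $(1+2b)/5>b/3$, we conclude that $\Lambda\alpha^2+\mathcal Q\ge m(y-z)^2$.

\textbf{Multipoles $l\ge2$.} We use an $S$-deformation \cite{ik}, with an off-diagonal term like that in a Bogomolny completion of squares. Let $S(r)$ be smooth, with $S=4/3$ for $r\le1$, $S=0$ for $r\ge e^6$, and $-1/4\le DS\le0$. Its support lies below the horizon zone. Add to the integrand of \eqref{W} the total derivative
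\begin{align}
2\sigma^{-1}(\sigma rnSyz)'={}&2nS\left[z(Dy-s)+y(Dz-s)+s(y+z)\right]\nonumber\\
&+2n\left[DS+(1+n+2b)S\right]yz.
\end{align}
Completing squares gives
\begin{align}
nA(Dy-s)^2+2nSz(Dy-s)&\ge-\frac{nS^2z^2}A,\\
\frac{3nA}L(Dz-s)^2+2nSy(Dz-s)&\ge-\frac{nLS^2y^2}{3A},\\
\Lambda\alpha^2+2nSs(y+z)&\ge-\frac{n^2S^2(y+z)^2}\Lambda-2n^2Sy(y+z).
\end{align}
Here $\Lambda\ge4$, $n\le\varepsilon$ and $A=1+O(\varepsilon)$. The coefficient of $Lny^2$ is $1-S^2/(3A)>0$, so $L=6$ is the worst case. Up to an absolute constant times $\varepsilon n(y^2+z^2)$, the integrand is bounded below by $n$ times the quadratic form in $(y,z)$ with matrix
\begin{equation}
\mathcal R=\begin{pmatrix}7+b-2S^2&DS+(1+2b)S-3-3b\\DS+(1+2b)S-3-3b&3-S^2\end{pmatrix}.
\end{equation}

For $r\le1$, the matrix $\mathcal R$ is affine in $b$. For $r\ge1$ we have $b=0$, and $\mathcal R$ is concave in $(S,DS)$. In that range the off-diagonal entry is largest in magnitude at $DS=-1/4$. It therefore suffices to check the following cases:
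\begin{center}
\begin{tabular}{c|ccc|c}
$(b,S,DS)$&$\mathcal R_{11}$&$\mathcal R_{12}$&$\mathcal R_{22}$&$\det\mathcal R$\\\hline
$(2,\,4/3,\,0)$&$49/9$&$-7/3$&$11/9$&$98/81$\\
$(0,\,4/3,\,0)$&$31/9$&$-5/3$&$11/9$&$116/81$\\
$(0,\,4/3,\,-1/4)$&$31/9$&$-23/12$&$11/9$&$695/1296$\\
$(0,\,0,\,-1/4)$&$7$&$-13/4$&$3$&$167/16$
\end{tabular}
\end{center}
All four matrices are positive definite. For $\varepsilon$ below an absolute constant, the integrand thus exceeds a fixed positive multiple of $n(y^2+z^2)$, for all $l\ge2$ and all $\delta$. We fix such an $\varepsilon$.

\subsection{Positivity in the horizon zone and the outer zone}

In the static parts of the horizon zone we have $0\le\Phi\le1$, $n=\varepsilon$ and $b=0$. By \eqref{slow},
\begin{equation}
w\ge-O(\delta),\qquad m\ge3\varepsilon-O(\delta),\qquad J=m+O(\delta).
\end{equation}
Hence $\mathcal Q_0\ge\varepsilon-O(\delta)$, and for every $l\ge1$,
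\begin{equation}
\mathcal Q\ge3\varepsilon^2y^2+3\varepsilon(y-z)^2-O(\delta)(y^2+z^2).
\end{equation}
Both are positive definite for small $\delta$, independently of $l$. These estimates do not involve the order of the zeros of $A$, which is why degenerate horizons are allowed.

In the outer zone $r\ge\bar r$ we have $-1<b\le0$, $w>0$ and $Dm\le0$. For $l\ge1$ each term of \eqref{Q} is non-negative, so $\mathcal Q\ge(1+b)m(y-z)^2$. For the monopole,
\begin{equation}
\mathcal Q_0=n(m+1+b+bd)\ge n(1+b-d).
\end{equation}
If $r\le2\bar r$, then $1+b\ge1/3$ and $d\le5\varepsilon$. If $r\ge2\bar r$, then $1+b\ge2\bar r/(3r)$, and $\int_0^\infty n\,dr\le5\varepsilon\bar r$ gives $d\le25\varepsilon\bar r/r$. Since $\varepsilon\le1/75$, in both cases $d\le(1+b)/2$. Thus $\mathcal Q_0\ge n(1+b)/2$, which completes the proof of \eqref{margin} for the solutions of Section~\ref{sec:construction}.

\subsection{Exteriors close to Reissner--Nordstr\"om}

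For the exterior \eqref{exterior} we have $b=-1$, and for $r\ge r_+$,
\begin{equation}
J=\frac{2Q^2r_0}{r^3},\qquad -\tfrac12Dm=m-J\ge J,\qquad 0<d\le\frac{6M}{\sigma r}.
\end{equation}
Fix $r_0$, and take $Q_s$ so small that $n\le1$ and $9MQ_s^2\le\sigma(r_+)Q^2r_0$. Then $J\ge6nd$, and
\begin{equation}
\mathcal Q_0=n(m-d)+J\ge\tfrac12J.
\end{equation}
For $l\ge1$, the inequality $z^2+\frac12(y-z)^2\ge\frac13y^2$ gives
\begin{equation}
\mathcal Q\ge-2nd\,y^2+Jz^2+J(y-z)^2\ge\tfrac12J(y-z)^2.
\end{equation}
Since $J/m=r_0/[2(r-r_0)]$, the bound \eqref{margin} holds here too. The core is unchanged by the gluing, so both static regions of the solutions of Section~\ref{sec:infinity} are stable.

\subsection{Nonlinear Lagrangians}

For a fixed metric, the Lagrangian enters \eqref{W} and \eqref{W0} only through $c^2$ in $J$. Passing from Maxwell theory to \eqref{model} changes $W$ by
\begin{equation}
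\int\sigma(c^2-1)\,m\,(y-z)^2\,dr.
\end{equation}
All our metrics satisfy $m/r^2\le\text{const}\,(1+r)^{-4}$. By \eqref{cspeed}, for large $\beta$ we have $|c^2-1|\le\mu/(1+r)$. The bound \eqref{margin} then gives $W\ge0$ for all $l$, which completes the proof of the main result.

For the Born--Infeld Lagrangian, $c^2=(1+fF/2\beta^2)^{-1}\le1$. In that case, as in Maxwell theory, propagation on the background is also causal.

\section{Conclusion and discussion}

We have shown that a canonical scalar coupled to one gauge field supports regular black holes that are linearly stable both outside the event horizon and in the core.

\textbf{Singularity resolution and the magnetic core.} The construction avoids the obstruction of \cite{dt1} because $f(\phi)F$ stays bounded, although $F$ diverges at the center. The NED Lagrangian is therefore evaluated only where it is close to Maxwell's. This differs from the coupling $f(\phi)\mathcal L_0(F)$ of \cite{is1,is2}, for which $c^2$ does not depend on $f$. The price is that $Z$ vanishes at the center. This cannot be avoided in the theory \eqref{action}, because $\rho+p_\perp=ZB^2$ must remain bounded. As noted for pure NED in \cite{capuano}, it may limit perturbative control near $r=0$.

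\textbf{Dynamical stability.} The axial sector is stable whenever the photon is not a ghost. The polar sector is governed by \eqref{W}, \eqref{T} and \eqref{W0}, which depend only on the metric and on $c^2$. They can be applied to any magnetic solution with $n,m,d>0$. The threshold \eqref{threshold} shows that checking propagation speeds is not enough to establish the stability of a regular center.

\textbf{Remnants and future perspectives.} A double zero of $\Phi$ gives a linearly stable regular black hole of zero temperature. A triple zero followed by a simple one gives the inner-extremal structure of \cite{carballo}. Since $V$ and $f$ are reconstructed, each solution belongs to its own theory, and we make no claim about evaporation. Our result is linear and concerns each static region in its own Killing time. It does not control the blueshift of radiation reaching a Cauchy horizon, the growth of transverse derivatives on degenerate horizons, or nonlinear evolution. These questions remain open.

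\end{document}
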